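\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\def\cV{{\mathcal V}}
\def\cK{{\mathcal K}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cS{{\mathcal S}}
\def\cI{{\mathcal I}}
\def\fA{{\mathfrak A}}
\def\fh{{\mathfrak h}}
\def\dist{\operatorname{dist}}

\title[The generalized Schr\"odinger problem]
{The generalized Schr\"odinger problem\\ for arbitrary linear marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix linear surjections $\ell_j:\R^d\to\R^{d_j}$ for $1\le j\le n$, a
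probability measure $R$ on $\R^d$ which has a density, and probability
measures $\mu_j$ on $\R^{d_j}$. Let $\cC$ be the set of probability measures
$P$ with $(\ell_j)_*P=\mu_j$ for every $j$. If the relative entropy
$H(P|R)=\int\log(dP/dR)\,dP$ is finite somewhere on $\cC$, then it has a
unique minimizer $P^*\in\cC$ \cite{csiszar}. A formal computation with
Lagrange multipliers predicts that
\begin{equation}\label{product}
\frac{dP^*}{dR}=\one_E\,\exp\Big(\sum_{j=1}^n f_j\circ\ell_j\Big)
\end{equation}
for some set $E$. Do measurable potentials $f_j$ satisfying \eqref{product}
always exist? They are usually computed by iterative proportional fitting,
which corrects one marginal at a time:
\begin{equation}\label{ipf}
Q^0=R,\qquad
\frac{dQ^m}{dQ^{m-1}}=\frac{d\mu_j}{d(\ell_j)_*Q^{m-1}}\circ\ell_j,
\quad j\equiv m \pmod n.
\end{equation}
Does $Q^m$ always converge to $P^*$?

When the $\ell_j$ are the two projections of a product space, the first
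question is Schr\"odinger's problem and \eqref{ipf} is Sinkhorn's algorithm.
Overlapping coordinate projections lead to continuous log-linear models. For
projections in arbitrary directions, \eqref{product} is the formula on which
maximum entropy tomography rests \cite{minerbo}.

Csisz\'ar \cite{csiszar} showed that $\log(dP^*/dR)$ is a \emph{limit} of
sums $\sum_jf_j\circ\ell_j$. Whether such a limit is again a sum is a delicate
matter, as was pointed out in \cite{BL}, \cite{RT1}, and for singular measures
it need not be. Closedness theorems for coordinate projections are due to
Borwein and Lewis \cite{BL} and to R\"uschendorf and Thomsen \cite{RT1},
\cite{RT2}; the last paper also considers multivariate marginals. These results
concern product spaces, and that structure is already absent for three
directions in the plane. For general directions, sums of $L^2$ functions form a
closed subspace of $L^2(E)$ under conditions on $E$ \cite{PSS}, but can fail to
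do so even when $E$ is convex \cite{boman}. Austin \cite{austin} has a
closedness theory in measure for functions defined on all of a compact Abelian
group. In \eqref{product} the set $E$ is merely measurable, and I know of no
earlier result for general directions on such a set.

The second question goes back to \cite{IK}, \cite{kullback}. It was answered
for finite spaces in \cite{csiszar}. For two marginals, convergence was proved
under supplementary boundedness or integrability hypotheses in \cite{rusch},
\cite{NW}, \cite{GN}. For several nonoverlapping marginals it was proved for
bounded costs in \cite{DG}, \cite{carlier}.

This paper answers both questions affirmatively, assuming only that the minimum
is finite. The main result is that the sums $\sum_jf_j\circ\ell_j$ form a space
which is closed under convergence in measure on every measurable set, for every
finite family of linear maps.

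The method comes from Christ's work \cite{christ} on multilinear sublevel sets,
which does not consider these problems. There the failure of a polynomial to be
a sum $\sum_jf_j\circ\ell_j$ is certified by a \emph{finite witness}, a
finitely supported measure annihilating all such sums, and copies of the
witness are found inside every set of positive measure. Witnesses exist because
a decomposition into arbitrary functions can be exchanged for a regular one.
This is proved by admitting polynomial multipliers and descending on the rank
of the mappings \cite[Lemmas 4.2 and 4.3]{christ}.

For coordinate projections we show that finite witnesses decide membership in
the sum space. For general maps the lattices of \cite{christ} are unavailable,
since they require rational coefficients. We retain the polynomial multipliers
and the descent, carry them out in Gauss space, and show that the resulting
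structure persists inside any set of positive measure. Lebesgue's density
theorem takes the place of Szemer\'edi's. The convergence of \eqref{ipf} is
proved by a separate, short argument.

\section{Results}

For measurable $E\subset\R^d$, let $\Sigma(E)$ be the space of functions that
agree almost everywhere on $E$ with $\sum_jf_j\circ\ell_j$ for some Borel
functions $f_j:\R^{d_j}\to\R$. Convergence in measure is always understood
locally.

\begin{theorem}\label{thm:closed}
For any linear surjections $\ell_1,\dots,\ell_n$ and any measurable set
$E\subset\R^d$, the space $\Sigma(E)$ is closed under convergence in measure
on $E$.
\end{theorem}

In terms of sublevel sets, this says that if $|E|<\infty$ and a measurable
function $f$ is not in $\Sigma(E)$, then for some $\eps>0$,
\[
\big|\{x\in E:|f(x)-\textstyle\sum_jf_j(\ell_j(x))|<\eps\}\big|\le|E|-\eps
\quad\text{for all Borel functions }f_j.
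\]
It also implies that for any probability density, every square integrable
function has a best mean square approximation of the form
$\sum_jf_j\circ\ell_j$. Its main consequence is the solution of the
generalized Schr\"odinger problem.

\begin{theorem}\label{thm:potentials}
Suppose that $R$ is absolutely continuous and that $H(P|R)<\infty$ for some
$P\in\cC$. Then \eqref{product} holds for some Borel set $E$ and real-valued
Borel functions $f_j$. If some such $P$ is equivalent to $R$, then one may take
$E=\R^d$.
\end{theorem}

The next statement requires no linear structure.

\begin{theorem}\label{thm:ipf}
Let $\ell_j:X\to Y_j$ be measurable maps between arbitrary measurable spaces,
and let $R,\mu_j$ be probability measures on $X,Y_j$. If $H(P|R)<\infty$ for
some $P\in\cC$, then the sequence \eqref{ipf} is well defined and
$H(P^*|Q^m)\to0$. In particular $Q^m\to P^*$ in total variation.
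\end{theorem}

For coordinate projections, $\Sigma(E)$ can be described explicitly. Let
$X=\prod_{i=1}^dX_i$ be a product of probability spaces, let $\cA$ be a family
of subsets of $\{1,\dots,d\}$, let $E\subset X$ be measurable, and let
$f:E\to\R$ be measurable. Choose independent random points $x_i^a\in X_i$ for
$a=0,1,2,\dots$. For a multi-index $k$ write
$x^k=(x_1^{k_1},\dots,x_d^{k_d})$, and call $k$ \emph{admissible} if
$x^k\in E$.

\begin{definition}
A finitely supported real function $\nu$ of $k$ is \emph{balanced} if for each
$A\in\cA$ its marginal $\nu_A$, obtained by summing over the $k_i$ with
$i\notin A$, vanishes. It is a \emph{finite witness} for $f$ if it is balanced,
is supported on admissible indices, and satisfies $\sum_k\nu(k)f(x^k)\ne0$.
\end{definition}

\begin{theorem}\label{thm:witness}
There exist measurable functions $f_A$ with $f(x)=\sum_{A\in\cA}f_A(x_A)$
almost everywhere on $E$ if and only if, almost surely, $f$ has no finite
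witness.
\end{theorem}

For two factors this is the familiar cycle condition; compare \cite{BL}. The
criterion passes to almost everywhere limits. So the analogues of
Theorems~\ref{thm:closed} and~\ref{thm:potentials} hold for coordinate
projections on any product of probability spaces, a setting that overlaps with
that of \cite{RT2}.

\section{Proof of Theorem~\ref{thm:witness}}

We need to locate configurations in sets of positive measure. The use of a
random sample to construct global objects is borrowed from \cite{AT}.

\begin{lemma}\label{lem:box}
Let $B\subset\prod_{i\in I}X_i$ be measurable. For almost every $z\in B$ there
is a set of positive measure of points $z'$ such that each of the $2^{|I|}$
points whose $i$-th coordinate is $z_i$ or $z_i'$ lies in $B$.
\end{lemma}

\begin{proof}
Let $B'$ be the set of $z\in B$ for which this fails. The pairs $(z,z')$ whose
$2^{|I|}$ associated points all lie in $B'$ form a null set. By the
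Cauchy--Schwarz inequality, applied $|I|$ times, this set has measure at least
$|B'|^{2^{|I|}}$.
\end{proof}

Necessity in Theorem~\ref{thm:witness} is clear. For sufficiency, introduce an
unknown $u(A,k_A)$ for each $A\in\cA$ and each $k_A$, and consider the
equations
\begin{equation}\label{system}
\sum_{A\in\cA}u(A,k_A)=f(x^k)\qquad(k\text{ admissible}).
\end{equation}
The \emph{type} of $k$, or of $k_A$, is the set of coordinates at which it
vanishes. Let $\omega=(x_i^a)_{a\ge1}$. By induction on $|I|$ we define the
unknowns of type $I$ as measurable functions of $\omega$ and $(x_i^0)_{i\in I}$
alone, so that the equations of type $I$ hold almost surely. The equation
$k=0$ then proves the theorem, upon fixing a generic $\omega$ and setting
$f_A(x_A^0)=u(A,0)$.

Once the unknowns of smaller type are known, the equations of type $I$ form a
countable system, with integer coefficients and finitely many unknowns in each
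equation. Its data depend only on $\omega$ and $(x_i^0)_{i\in I}$. Such a
system can be solved measurably if it is consistent, meaning that every finite
rational combination of equations which eliminates all unknowns is a true
identity. Indeed, treat the unknowns in order. Give each the value forced by a
finite combination of equations and the earlier choices, if there is one, and
the value $0$ otherwise. Each step preserves consistency.

To verify consistency, let $\nu$ be rational-valued and finitely supported on
admissible indices of type $I$, with $\nu_A=0$ whenever $A\supset I$. We must
show that
\[
\Lambda(\nu)=\sum_k\nu(k)f(x^k)-\sum_{A}\sum_{k_A}\nu_A(k_A)u(A,k_A)
\]
vanishes. For $J\subset I$ and $a\ge1$, let $\tau_J$ replace $k_i=0$ by $k_i=a$
for all $i\in J$. By Lemma~\ref{lem:box} and independence, there is almost
surely a large $a$ for which every $\tau_J\nu$ is supported on admissible
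indices. Only countably many $\nu$ have to be considered.

The function $\nu'=\sum_{J\subset I}(-1)^{|J|}\tau_J\nu$ is balanced. For if
$A\supset I$ then every term has zero $A$-marginal, while if $i\in I\setminus A$
then the terms $J$ and $J\cup\{i\}$ have cancelling $A$-marginals. Hence
$\Lambda(\nu')=0$ by hypothesis. For $J\ne\emptyset$, $\tau_J\nu$ involves only
equations of type $I\setminus J$, so $\Lambda(\tau_J\nu)=0$ by induction. Thus
$\Lambda(\nu)=0$. \qed

\section{Relations in Gauss space}

In this section and the next two, $\cV$ is a finite family of nonzero subspaces
of $\R^d$ that is closed under sums. Let $\gamma$ and $\gamma_V$ be the
standard Gaussian measures on $\R^d$ and on $V$. Write $x=s+y$ with $s\in V$
and $y\in V^\perp$. A function or set is \emph{$V$-invariant} if it depends
only on $y$. A function has \emph{degree $\le r$ along $V$} if it equals
$\sum_{|\alpha|\le r}s^\alpha v_\alpha(y)$ with measurable coefficients
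$v_\alpha$.

Fix $r$. Let $H_V\subset L^2(\gamma)$ consist of the functions of degree
$\le r$ along $V$, and define
\[
T:\bigoplus_{V\in\cV}H_V\to L^2(\gamma),\qquad Tu=\sum_Vu_V.
\]
For $W\in\cV$, let $Z_W^D$ be the closed subspace of all $\kappa\in\ker T$ such
that $\kappa_V=0$ unless $V\subset W$, and such that every component of
$\kappa$ has degree $\le D$ along $W$. The next result is our substitute for
the algebraic lemmas of \cite{christ}.

\begin{proposition}\label{prop:gauss}
$T$ has closed range, and $\ker T=\sum_{W\in\cV}Z_W^D$ for some $D<\infty$.
\end{proposition}

Its proof uses the graded algebras introduced for the $N$-body problem by
Boutet de Monvel and Georgescu \cite{BG}. Let $\cK_V$ be the set of operators
$K\otimes I$ on $L^2(\gamma)=L^2(\gamma_V)\otimes L^2(\gamma_{V^\perp})$ with
$K$ compact.

\begin{lemma}\label{lem:graded}
$\cK_V\cK_{V'}\subset\cK_{V+V'}$.
\end{lemma}

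\begin{proof}
Multiplication by the square root of the Gaussian density identifies
$L^2(\gamma)$ with $L^2(\R^d)$, and respects every orthogonal splitting. Let
$\rho(p,q)=\exp(ip\cdot x+q\cdot\nabla)$ be the Weyl operators. The integrals
of $\rho$ against functions in $L^1(V\times V)$ form a dense subset of $\cK_V$
\cite[Chapter 1]{folland}. Now $\rho(\xi)\rho(\xi')$ is a unimodular multiple
of $\rho(\xi+\xi')$, and addition maps $V^2\times V'^2$ onto $(V+V')^2$. So the
product of two such integrals is the integral of $\rho$ against a finite
absolutely continuous measure on $(V+V')^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Use induction on the cardinality of $\cV$. If $U$ is its largest element, then
$T$ is the tensor product of the corresponding operator on $U$ with the
identity of $L^2(\gamma_{U^\perp})$. Both conclusions survive this operation,
because a bounded surjection between Hilbert spaces has a bounded right
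inverse. So assume that $\R^d\in\cV$. We may work with complex scalars and take
real parts at the end.

By Lemma~\ref{lem:graded}, the closure $\fA$ of $\sum_V\cK_V$ is a
$C^*$-algebra. It contains the ideal $\cK_{\R^d}$ of compact operators, and the
projection $\Pi_V$ onto $H_V$ lies in $\cK_V$. Regard
$T^*T=(\Pi_V\Pi_{V'})$ and $e=\operatorname{diag}(\Pi_V)$ as matrices over
$\fA$.

For $W\in\cV$ with $W\ne\R^d$, let $e_W$ be the part of $e$ indexed by the
subspaces $V\subset W$, and let $N_W$ be the projection onto
$\ker T\cap\operatorname{range}e_W$. By induction $Te_W$ has closed range.
Therefore $e_W-N_W$ is a continuous function of $e_WT^*Te_W$, so $N_W$ is a
matrix over $\fA$. Moreover, for some $c>0$,
\[
e_WT^*Te_W+N_W\ge c\,e_W .
\]
Put $S=T^*T+\sum_{W\ne\R^d}N_W$. We claim that
\begin{equation}\label{garding}
S\ge c\,e-K\quad\text{for some compact }K.
\end{equation}

Let $\pi$ be an irreducible representation of $\fA$ that annihilates the
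compact operators, extended entrywise to matrices. Choose $W$ maximal subject
to $\pi(\cK_W)\ne0$; then $W\ne\R^d$. By Lemma~\ref{lem:graded} and maximality,
$\pi(\cK_V)\pi(\cK_W)$ is zero if $V\not\subset W$, and is contained in
$\pi(\cK_W)$ if $V\subset W$. The closed span of the ranges of the operators in
$\pi(\cK_W)$ is thus invariant, and hence is the whole space. It follows that
$\pi(\cK_V)=0$ whenever $V\not\subset W$. So $\pi(e)=\pi(e_W)$, and
\[
\pi(S)\ge\pi(e_WT^*Te_W+N_W)\ge c\,\pi(e).
\]
As $\pi$ was arbitrary, $S-ce$ is positive modulo compact operators. This is
\eqref{garding}.

Grade $L^2(\gamma)$ by the total degree of Hermite polynomials. Each $\Pi_V$
preserves this grading, and hence so do $T$, $N_W$ and $S$. By
\eqref{garding}, $S\ge ce/2$ on the part of degree $>D_0$ if $D_0$ is large.
The part of degree $\le D_0$ has finite dimension. If $u\perp\ker T$ then
$\|Tu\|^2=\langle Su,u\rangle$, so $T$ has closed range.

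On $\ker T$ we have $S=\sum_WN_W$, which maps $\ker T$ into itself. It is
invertible on the part of $\ker T$ of degree $>D_0$. Each element of that part
is therefore a sum of elements of the ranges of the $N_W$, to which the
induction hypothesis applies. The part of degree $\le D_0$ lies in
$Z^{D_0}_{\R^d}$.
\end{proof}

\section{Relations on sets of positive measure}

Let $\EE_V$ denote averaging over the cosets of $V$ with respect to $\gamma_V$.
Then $\EE_V\in\cK_V$. Call a Borel set $G$ \emph{$\eta$-saturated} if, for
every $V\in\cV$, each coset of $V$ either is contained in $G$ or satisfies
$\EE_V\one_G\le\eta$.

\begin{lemma}\label{lem:saturate}
For each $\eta\in(0,1)$ there exists $C<\infty$ such that every Borel set $F$
is contained in an $\eta$-saturated set $G$ with $\gamma(G)\le C\gamma(F)$.
\end{lemma}

\begin{proof}
Let $V,V'\in\cV$ and $W=V+V'$. For each $\theta>0$ there is $\tau>0$ with the
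following property. If $A$ is $V$-invariant, $B$ is $V'$-invariant, and
$\EE_W\one_B\le\tau$ everywhere, then
\begin{equation}\label{smallset}
\gamma(A\cap B)\le\theta\big(\gamma(A)+\gamma(B)\big).
\end{equation}
Indeed, by Lemma~\ref{lem:graded}, $\EE_{V'}\EE_V$ acts on each coset of $W$ as
a fixed compact operator $K$. On such a coset $\|\one_BK\|\le\theta$ if $\tau$
is small, and $\langle\one_A,\one_B\rangle=\langle\one_BK\one_A,\one_B\rangle$.
Integrating over the cosets gives \eqref{smallset}.

Set $\tau_1=\eta$. Numbers $\theta_2\ge\dots\ge\theta_d>0$ will be chosen below
in succession. Once $\theta_j$ is chosen, take $\tau_j\le\eta$ so small that
\eqref{smallset} holds with $\theta_j,\tau_j$ whenever $\dim W=j$.

Let $G_0=F$. Call a coset of $V$ \emph{heavy at step $i$} if
$\EE_V\one_{G_i}>\tau_{\dim V}$ on it. Let $G_{i+1}$ be the union of $G_i$ with
all cosets that are heavy at step $i$, for all $V\in\cV$. By monotone
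convergence, $G=\bigcup_iG_i$ is $\eta$-saturated.

Let $A_{i,V}$ be the union of those cosets of $V$ that first become heavy at
step $i$, and that lie in no coset of a larger element of $\cV$ which is heavy
at step $i$. These sets are disjoint for fixed $V$, and
\[
G_i\subset F\cup\bigcup_{i'<i}\bigcup_{V'}A_{i',V'}.
\]
Put $A_V=\bigcup_iA_{i,V}$ and $a_V=\gamma(A_V)$. If $\dim V=j$, then
\[
\tau_ja_V\le\sum_i\gamma(A_{i,V}\cap G_i)\le\gamma(F)+\sum_{V'}b_{V,V'},
\]
where $b_{V,V'}=\sum_i\gamma(A_{i,V}\cap\bigcup_{i'<i}A_{i',V'})$.

If $V'\supset V$ then $b_{V,V'}=0$. If $V'\subsetneq V$ then
$b_{V,V'}\le a_{V'}$. If neither contains the other, let $W=V+V'$ and
\[
B=\bigcup_i\Big(\{\EE_W\one_{G_i}\le\tau_{\dim W}\}\cap
\bigcup_{i'<i}A_{i',V'}\Big)\subset A_{V'}.
\]
This set is $V'$-invariant. Within any coset of $W$ it is contained in an
increasing union of sets $G_i$, each of conditional measure at most
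$\tau_{\dim W}$. No coset of $W$ that meets $A_{i,V}$ is heavy at step $i$, so
\eqref{smallset} gives
\[
b_{V,V'}\le\gamma(A_V\cap B)\le\theta_{\dim V+1}\,a_V+\theta_{\dim V'+1}\,a_{V'}.
\]

Let $\sigma_j=\sum_{\dim V\le j}a_V$ and $\Xi=\sum_{j<d}\theta_{j+1}\sigma_j$.
We have shown that
\[
\tau_ja_V\le\gamma(F)+\sigma_{j-1}+2\#(\cV)\,\Xi\qquad(\dim V=j).
\]
By induction, $\sigma_j\le C_j(\gamma(F)+\Xi)$, where $C_j$ depends only on
$\#(\cV)$ and $\tau_1,\dots,\tau_j$. Choose $\theta_{j+1}\le1/(2dC_j)$. Then
$\Xi\le\frac12(\gamma(F)+\Xi)$, so $\Xi\le\gamma(F)$. Finally
$\gamma(G)\le\gamma(F)+\sigma_d\le(1+2C_d)\gamma(F)$.
\end{proof}

We can now transfer Proposition~\ref{prop:gauss} to an arbitrary set of
positive measure, and to functions with no integrability.

\begin{proposition}\label{prop:local}
Let $|E|>0$. For $V\in\cV$ and $m\ge1$ let $u^m_V$ have degree $\le r$ along
$V$, and suppose that $\sum_Vu^m_V$ converges in measure on $E$. Then there
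exist $D<\infty$, a set $E_0\subset E$ of positive measure, and decompositions
\[
u_V^m=\rho_V^m+\sum_{W\in\cV,\ W\supset V}\kappa_V^{W,m}
\]
with these properties.
\begin{enumerate}
\item $\kappa_V^{W,m}$ has degree $\le D$ along $W$, and
$\sum_{V\subset W}\kappa_V^{W,m}=0$ on $\R^d$.
\item $\rho_V^m$ has degree $\le r$ along $V$, and its coefficients converge in
measure on a $V$-invariant set containing $E_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $c>0$ with $\|Tu\|\ge c\,\dist(u,\ker T)$. The $L^2$ and $L^4$ norms are
equivalent on polynomials of degree $\le r$. So by H\"older's inequality there
is $\eta\in(0,\frac12)$ such that
\begin{equation}\label{spread}
\|\one_Bp\|_{L^2(\gamma_V)}\le\tfrac12c\,\#(\cV)^{-1/2}\|p\|_{L^2(\gamma_V)}
\end{equation}
for all such polynomials $p$ on $V$, whenever $\gamma_V(B)\le2\eta$.

The proposition is invariant under translations and dilations. Dilating about a
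point of density, we may assume that $E$ is Borel and that
$\gamma(\R^d\setminus E)$ is as small as we please. By
Lemma~\ref{lem:saturate}, $\R^d\setminus E$ then lies in an $\eta$-saturated
set $G^0$ with $\gamma(G^0)<1$. Let $E_0=\R^d\setminus G^0$, and let
$Y_V\supset E_0$ be the union of the cosets of $V$ not contained in $G^0$.

Write $Tu=\sum_Vu_V$ for any tuple with components of degree $\le r$ along the
respective subspaces. Put $|u|_V=(\EE_V|u_V|^2)^{1/2}$ and
\[
\mathbf d(u)=\sum_V\int_{Y_V}\min(1,|u|_V)\,d\gamma.
\]
This defines a complete pseudometric, that of convergence in measure of the
coefficients on the sets $Y_V$. We claim:
\begin{equation}\label{open}
\text{if $Tw^m\to0$ in measure on $E_0$, then }
\inf_{\kappa\in\ker T}\mathbf d(w^m-\kappa)\to0.
\end{equation}
Here and below $\ker T$ is the kernel in Proposition~\ref{prop:gauss}.

Choose $\eps_m\to0$ and $M_m<\infty$ so that the sets
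\[
F_m=\{x\in E_0:|Tw^m|>\eps_m\}\cup\bigcup_V\{|w^m|_V>M_m\}
\]
satisfy $\gamma(F_m)\to0$. Let $G^m\supset F_m$ be $\eta$-saturated, with
$\gamma(G^m)\to0$. Fix $m$ and put $G=G^0\cup G^m$. Let $\chi$ be the operator
that sets the $V$-th component of a tuple equal to zero on every coset of $V$
contained in $G^0$ or in $G^m$. On all other cosets $\EE_V\one_G\le2\eta$.

Let $\kappa\in\ker T$ and $v=w^m-\kappa$. Then $\chi v\in\bigoplus H_V$. Outside
$G$ we have $|T\chi v|=|Tw^m|\le\eps_m$. Using \eqref{spread} to estimate the
contribution of $G$, we get
\[
\|T\chi v\|\le\eps_m+\tfrac12c\|\chi v\|.
\]
Hence there is $\kappa'\in\ker T$ with
\[
\|\chi(v-\kappa')\|\le\|\chi v-\kappa'\|\le\eps_m/c+\tfrac12\|\chi v\|.
\]
The finite quantity $\Delta=\inf_{\kappa\in\ker T}\|\chi(w^m-\kappa)\|$
therefore satisfies $\Delta\le\eps_m/c+\Delta/2$, so that
$\Delta\le2\eps_m/c$. Within $Y_V$, the operator $\chi$ discards only a subset
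of $G^m$. This proves \eqref{open}.

Let $f$ be the limit of $Tu^m$. By \eqref{open} there are a subsequence $m_i$
and $\kappa_i\in\ker T$ with
$\mathbf d(u^{m_{i+1}}-u^{m_i}-\kappa_i)<2^{-i}$. Summing these differences
produces a tuple $u$ with $Tu=f$ on $E_0$. Applying \eqref{open} to $u^m-u$
gives $\kappa^m\in\ker T$ with $\mathbf d(u^m-\kappa^m-u)\to0$. Set
$\rho^m=u^m-\kappa^m$, and decompose $\kappa^m$ by
Proposition~\ref{prop:gauss}.
\end{proof}

\section{Proof of Theorem~\ref{thm:closed}}

Proposition~\ref{prop:local} represents a limit as a sum on part of $E$.
Representations on different parts need not be compatible, and individual
summands need not converge. We deal with this by assigning a measurable
generalized limit to every sequence, once and for all. This is done by descent
on the rank, which is why polynomial multipliers had to be admitted.

Functions are identified when they agree almost everywhere. Let $\cI_V$ be the
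vector space of all sequences of $V$-invariant measurable functions. Let
$\cS_V$ be the space of sequences of uniformly bounded degree along $V$. Each
element of $\cS_V$ is uniquely a finite sum $\sum_\alpha s^\alpha v_\alpha$
with $v_\alpha\in\cI_V$. If $V\subset W$ then $\cS_W\subset\cS_V$.

\begin{definition}
A \emph{limit rule} for $V$ is a linear map $L_V$ from $\cI_V$ to the
$V$-invariant measurable functions such that
\begin{equation}\label{rule}
\text{if $v$ converges in measure on a $V$-invariant set $B$, then }
L_Vv=\lim v\text{ on }B.
\end{equation}
It is extended to $\cS_V$ by
$L_V(\sum s^\alpha v_\alpha)=\sum s^\alpha L_Vv_\alpha$. A family
$(L_V)_{V\in\cV}$ of limit rules is \emph{compatible} if $L_V=L_W$ on $\cS_W$
whenever $V\subset W$.
\end{definition}

The extension does not depend on the linear coordinates used on $V$. It
commutes with multiplication by polynomials in $s$.

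\begin{lemma}\label{lem:respect}
Let $(L_V)_{V\in\cV}$ be compatible, and let $u_V\in\cS_V$. If
$\sum_Vu_V^m\to f$ in measure on $E$, then $\sum_VL_Vu_V=f$ almost everywhere
on $E$.
\end{lemma}

\begin{proof}
Otherwise we may shrink $E$ to a set of positive measure on which equality
holds nowhere. Apply Proposition~\ref{prop:local}. Since
$\kappa^W_V\in\cS_W$, compatibility gives
\[
\sum_VL_Vu_V=\sum_VL_V\rho_V+\sum_WL_W\Big(\sum_{V\subset W}\kappa_V^W\Big)
=\sum_VL_V\rho_V.
\]
By \eqref{rule}, on $E_0$ the right-hand side equals
$\lim\sum_V\rho_V^m=\lim\sum_Vu_V^m=f$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:exist}
A compatible family of limit rules exists.
\end{lemma}

\begin{proof}
Construct $L_V$ in order of decreasing $\dim V$. The family $\cV'$ of elements
of $\cV$ that properly contain $V$ is closed under sums, and compatible rules
have already been chosen for it. On the subspace
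$\sum_{W\in\cV'}(\cS_W\cap\cI_V)$ of $\cI_V$, which is zero if $\cV'$ is empty,
define
\[
L\Big(\sum_Wu_W\Big)=\sum_WL_Wu_W.
\]
Lemma~\ref{lem:respect}, applied to $\cV'$, shows both that $L$ is well defined
and that it satisfies \eqref{rule}. Its values are $V$-invariant, as one sees
by using coordinates on $W$ that extend coordinates on $V$.

By Zorn's lemma, $L$ has a maximal linear extension satisfying \eqref{rule}.
Denote it again by $L$, and let $\mathcal D\subset\cI_V$ be its domain. Suppose
that $v\in\cI_V\setminus\mathcal D$. Consider all pairs $(u,B)$ in which
$u\in\mathcal D$, $B$ is $V$-invariant, and $v-u$ converges in measure on $B$.
With such a pair associate the function $Lu+\lim(v-u)$ on $B$. The functions
associated with $(u,B)$ and $(u',B')$ agree on $B\cap B'$, by \eqref{rule}
applied to $u-u'$. Countably many of the sets $B$ cover each of the others up
to a null set. So there is a single $V$-invariant measurable function which
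agrees with all of these. Taking it as the value of $Lv$ extends $L$ to
$\mathcal D+\R v$ and preserves \eqref{rule}, contrary to maximality.

Thus $\mathcal D=\cI_V$, and we set $L_V=L$. If $W\in\cV'$ and $u\in\cS_W$,
expand $u=\sum s^\alpha v_\alpha$ along $V$. Each $v_\alpha$ belongs to
$\cS_W\cap\cI_V$, so $L_Vu=\sum s^\alpha L_Wv_\alpha=L_Wu$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm:closed}]
If some $\ell_j$ is injective then $\Sigma(E)$ contains every measurable
function. Otherwise let $\cV$ consist of the subspaces $\ker\ell_j$ and their
sums. Suppose that $\sum_jf_j^m\circ\ell_j\to f$ in measure on $E$. The
sequence $u_j=(f_j^m\circ\ell_j)_m$ lies in $\cI_{\ker\ell_j}$. By
Lemmas~\ref{lem:exist} and~\ref{lem:respect},
$f=\sum_jL_{\ker\ell_j}u_j$ almost everywhere on $E$. The $j$-th summand is
measurable and $\ker\ell_j$-invariant, so it agrees almost everywhere with
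$f_j\circ\ell_j$ for some Borel function $f_j$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:ipf} and~\ref{thm:potentials}}

The proof of Theorem~\ref{thm:ipf} trims $Q^m$ so that its marginals lie below
the prescribed ones. After that only the negative parts of the potentials
matter, and they are controlled by entropy. A similar trimming is used for
rounding in \cite{AWR}. The way in which square summability is exploited is
familiar from \cite{BD} and \cite{GN}.

\begin{proof}[Proof of Theorem~\ref{thm:ipf}]
Write $Q_j=(\ell_j)_*Q$. Let $j(m)$ be the index used at step $m$, and put
\[
g_m=\log\frac{d\mu_{j(m)}}{dQ^{m-1}_{j(m)}},\qquad
\eps_m=\int g_m\,d\mu_{j(m)}=H(Q^m|Q^{m-1}).
\]
Let $P\in\cC$ have finite entropy. If $H(P|Q^{m-1})<\infty$, then
$\mu_j\ll Q^{m-1}_j$ for all $j$, and $\eps_m\le H(P|Q^{m-1})$. So by induction
all these quantities are defined, $g_m\in L^1(\mu_{j(m)})$, and
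\begin{equation}\label{pythagoras}
0\le H(P|Q^m)=H(P|R)-\sum_{i\le m}\eps_i.
\end{equation}
Thus $h=\sum_i\eps_i\le H(P|R)$. It suffices to find $Q\in\cC$ with
$H(Q|R)\le h$. For then the minimum equals $h$, and \eqref{pythagoras} shows
that $H(P^*|Q^m)\to0$.

We have $\int e^{-g_i}\,d\mu_{j(i)}\le1$ and $(t^-)^2\le2(e^{-t}-1+t)$ for all
real $t$. Consequently
\begin{equation}\label{negative}
\|g_i^-\|^2_{L^2(\mu_{j(i)})}\le2\eps_i.
\end{equation}

Let $\fh(P,Q)=(\int(\sqrt{dP}-\sqrt{dQ})^2)^{1/2}$ be the Hellinger distance
between finite measures. It does not increase under push-forward, and
$\fh^2\le H$ for probability measures. For $m\ge n$ put
$\delta_m=\sum_{m-n<i\le m}\eps_i^{1/2}$. Each marginal was fitted exactly at
one of the last $n$ steps, so $\fh(Q^m_j,\mu_j)\le\delta_m$ for all $j$. Define
\[
\varphi_j=\min\Big(1,\frac{d\mu_j}{dQ_j^m}\Big),\qquad
\widetilde Q^m=\big(\min_j\varphi_j\circ\ell_j\big)\,Q^m.
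\]
Then $\widetilde Q^m_j=(1-b_j^m)\mu_j$ with $0\le b_j^m\le1$. Moreover
\[
\fh(\widetilde Q^m,Q^m)^2\le\sum_j\int(1-\sqrt{\varphi_j})^2\,dQ^m_j
\le n\delta_m^2.
\]
Since $b\le2(1-\sqrt{1-b})$ on $[0,1]$, it follows that
\begin{equation}\label{defect}
\|b_j^m\|_{L^2(\mu_j)}\le2\fh(\widetilde Q^m_j,\mu_j)\le2(1+\sqrt n)\,\delta_m.
\end{equation}

Let $p_m=d\widetilde Q^m/dR$. Then
$\log p_m\le\sum_{i\le m}g_i\circ\ell_{j(i)}$. By \eqref{negative},
\eqref{defect} and Cauchy--Schwarz,
\begin{align*}
\int p_m\log p_m\,dR
&\le\sum_{i\le m}\int g_i\,(1-b^m_{j(i)})\,d\mu_{j(i)}\\
&\le h+C\delta_m\sum_{i\le m}\eps_i^{1/2}\le h+C\delta_m\sqrt{mh}.
\end{align*}
Because $\sum_m\delta_m^2<\infty$, we have $\sqrt m\,\delta_m\to0$ along a
subsequence. Along it the $p_m$ are uniformly integrable, so a further
subsequence converges weakly in $L^1(R)$ to the density of a measure $Q$. By
\eqref{defect}, $Q\in\cC$. By lower semicontinuity, $H(Q|R)\le h$. Convergence
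in total variation follows from Pinsker's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potentials}]
Let $E$ be the set on which both $dP^*/dR$ and the density of $R$ are positive.
On $E$, the measures $P^*$ and $R$ are equivalent to Lebesgue measure. Each
$g_i$ is finite $\mu_{j(i)}$-almost everywhere, so
$\log(dQ^m/dR)\in\Sigma(E)$. By Theorem~\ref{thm:ipf} these functions converge
in measure on $E$ to $\log(dP^*/dR)$. Theorem~\ref{thm:closed} now gives
\eqref{product}.

If $P\in\cC$ has finite entropy, then \eqref{pythagoras} and lower
semicontinuity give $H(P|P^*)<\infty$, whence $P\ll P^*$. If in addition
$R\ll P$, then $R(E)=1$.
\end{proof}

\section{Discussion}

\noindent{\bf Absolute continuity.}\
Theorem~\ref{thm:closed} fails for singular measures, even with two coordinate
projections. Let $\alpha$ be irrational, and put arc length on the sets
$\{(t,t)\}$ and $\{(t,t+\alpha)\}$ in $(\R/\mathbb Z)^2$. A function is a sum
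$f_1(x_1)+f_2(x_2)$ exactly when the difference of its restrictions to these two
sets is a measurable coboundary for the rotation by $\alpha$. Coboundaries are
dense in measure by Rokhlin's lemma, while the constant $1$ is not a
coboundary, by recurrence.

\medskip
\noindent{\bf Size of the potentials.}\
No integrability is asserted for the individual functions $f_j$. The examples
of \cite{boman} show that the summands of an $L^2$ limit cannot always be
chosen in $L^2$. Nor does the proof give a rate of convergence for \eqref{ipf}.

\medskip
\noindent{\bf Nonlinear maps.}\
Theorem~\ref{thm:ipf} allows arbitrary maps, but Theorem~\ref{thm:closed} uses
linearity. It enters through Lemma~\ref{lem:graded}, and through the dilation
that makes $E$ almost all of Gauss space without changing the maps. The
corresponding statement for real analytic maps, which would cover tomography
with curved rays, is not proved here.

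\end{document}
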